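\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\CV{\mathrm{CV}}
\def\ve{\varepsilon}
\title{\bf Contiguous Relations, Critical Values and \\
Singularities of Hypergeometric Multisums\thanks{MSC (2020): Primary 33C70;
Secondary 05A16, 32D15. Keywords: hypergeometric multisum; contiguous
relation; Laplace's method; critical value.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Garoufalidis conjectured that the singularities of the generating series of a
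balanced hypergeometric multisum are critical values attached to the faces of
its summation polytope. We disprove the conjecture and prove a corrected form
for all such multisums and all constants. Faces must be replaced by the
resonant flats of a hyperplane arrangement, and critical values by their stable
limits. For generic constants we determine the singularities exactly, for all
single sums and for binomial multisums in general position. The proofs combine
contiguous relations for all integer shifts with a discrete Laplace method
along flats.
\end{abstract}

\section{Introduction} \label{sec:intro}

In 1889 Horn \cite{Horn} described the domain of convergence of a multiple
hypergeometric series through the limiting ratios of neighbouring coefficients.
In 1989 Gelfand, Zelevinsky and Kapranov \cite{GZK} located the singularities of
$A$-hypergeometric systems on a union of discriminants, and in 1991 Kapranov
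\cite{Kapranov} showed that Horn's ratios parametrize these discriminants. In
2005 Passare, Sadykov and Tsikh \cite{PST} studied the singular hypersurfaces of
Horn's series themselves.

Combinatorics asks a related question in one variable: where are the
singularities of the generating series of a terminating multisum? They govern
its growth. In 1992 Wilf and Zeilberger \cite{WZ} proved that such a sum
satisfies a linear recurrence, which gives a finite list of candidates but
becomes costly to compute as the number of summations increases. In 2008
Garoufalidis \cite{Ga1} proposed to read the singularities directly from the
summand.

To state his proposal, let $A_1,\dots,A_J$ be nonzero integral linear forms in
$m=(n,k)\in\Z\times\Z^r$ with $r\ge1$, and let $\ve_j=\pm1$ satisfy the balance
condition $\sum_j\ve_jA_j=0$. Suppose that
$K:=\{A_1\ge0,\dots,A_J\ge0\}\subset\R^{r+1}$ is the cone over a compact
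$r$-dimensional polytope in the hyperplane $n=1$. Put
\begin{equation} \label{eqn:f}
f(m):=\prod_{j=1}^J A_j(m)!^{\,\ve_j}\quad (m\in K),\qquad f(m):=0\quad(m\notin K).
\end{equation}
For constants $c\in(\C^\times)^r$ the {\sl balanced multisum} and its generating
series are
\[
a_n(c):=\sum_{k\in\Z^r}f(n,k)\,c^k,\qquad G(z;c):=\sum_{n\ge0}a_n(c)\,z^n .
\]
The series continues analytically along all paths avoiding a finite set. Let
$\Sigma(c)$ be the set of $\lambda\in\C^\times$ to which some branch fails to
extend holomorphically.

Laplace's method suggests the {\sl variational equations}
\begin{equation} \label{eqn:var}
c_i\prod_j A_j(w)^{\ve_j\,\partial A_j/\partial k_i}=1\quad(1\le i\le r),\qquad
z=\prod_j A_j(w)^{-\ve_j\,\partial A_j/\partial n},
\end{equation}
for $w=(1,w_1,\dots,w_r)\in\C^{r+1}$. The resulting numbers $z$ are called
{\sl critical values}. Let $S(c)$ be the finite set of critical values of $f$
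and of its restrictions to all faces of $K$. Garoufalidis takes $c$ algebraic,
and allows a further factor $C_0^n$ which only rescales $z$. His conjecture
\cite[Conjecture 1]{Ga1} is that
\begin{equation} \label{eqn:conj}
\Sigma(c)\subset S(c),\qquad\mbox{and consequently}\qquad
\Q(\Sigma(c))\subset\Q(S(c)).
\end{equation}
He proved it when there is no summation, and for positive sums of products of
binomial coefficients whose singularities form one Galois orbit. He also
announced it for $r=1$. To our knowledge the conjecture has remained open.
Table \ref{tab:ex} shows two sums for which it holds and two for which it fails.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l}
a_n & S & \Sigma\\ \hline
\sum_k\binom nk^2\binom{n+k}k^2 & 1,\ \frac1{16},\ 17\pm12\sqrt2 & 17\pm12\sqrt2\\
\sum_k\binom nk^{-1} & 1,\ 2 & 1,\ 2\\
\sum_k(-4)^k\binom{n+k}{2k} & 1,\ -\frac14 & -1\\
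\sum_k(-\frac1{16})^k\binom nk\binom{2n+4k}{n+2k} & \pm\frac14 & \pm\frac{3\sqrt3}8
\end{array}
\]
\caption{Conjectured sets and actual singularities of some single sums.}
\label{tab:ex}
\end{table}

The last entry of the table belongs to a family that displays both the failure
and its remedy.

\begin{theorem} \label{thm:intro}
Let $a_n(c)=\sum_{k=0}^n c^k\binom nk\binom{2n+4k}{n+2k}$. For every
$c\in\C^\times$,
\[
S(c)\subset\Big\{\frac14,\ \frac1{64c},\ \frac1{4+64c}\Big\},\qquad
\Sigma(c)\subset\Big\{\frac1{4+64c},\ \pm\frac32\sqrt{-3c}\Big\},
\]
where $1/(4+64c)$ is omitted if $c=-1/16$. The second inclusion is an equality
for all $c$ in a dense open set. For $c=-1/16$ the radius of convergence
$3\sqrt3/8$ is a singularity. Hence both assertions in \eqref{eqn:conj} are
false.
\end{theorem}

The missing singularities come from the line $n+2k=0$, which does not meet the
range of summation for $n>0$. Theorem \ref{thm:intro} is an instance of the
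general results in \S\ref{subsec:main} (see Example \ref{ex:1}). Theorem
\ref{thm:all} gives a corrected conjecture, valid for every $f$ and every $c$,
together with a polynomial, computable from the summand, that vanishes on
$\Sigma(c)$. Theorems \ref{thm:generic}--\ref{thm:binomial} give converses for
generic $c$.

Our use of contiguous relations follows the work of Ebisu and Iwasaki \cite{EI} on continued
fractions for ${}_3F_2(1)$. They use contiguous relations for arbitrary integer
shift vectors, together with a discrete Laplace method. At an end of the range
of summation they separate the gamma factors with small arguments from the
others \cite[\S5.5]{EI}, and the end gives an error term. We make a similar
separation along every flat of the arrangement $\prod_jA_j=0$, inside or outside
$K$, and find that the flats create singularities.

Proposition \ref{prop:cont} is a variant of the theorems in \cite{GZK,PST}, and
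our resonance condition is the Gale dual of the face condition in \cite{GZK}. We
prove what we need directly, to allow for the truncation in \eqref{eqn:f} and
for cancellation among factorials. For diagonals of rational functions, the role
of critical points at infinity was studied by Baryshnikov, Melczer and Pemantle
\cite{BMP}.

\section{Contiguous Relations and Flats} \label{sec:contig}

Write $T:=(\C^\times)^{r+1}$, $x=(x_0,\dots,x_r)=(z,c)$ and
$G(x)=\sum_m f(m)x^m$. Let $M$ be the sum of the $A_j$ with $\ve_j=1$. On $K$ we
have $f(m)\le J^{M(m)}$ and $|m|=O(n)$. So $G$ is holomorphic near
$\{0\}\times(\C^\times)^r$.

A {\sl relation} is an identity
\begin{equation} \label{eqn:rel}
\sum_u p_u(m)\,f(m+u)=0\qquad\mbox{for all } m\in\Z^{r+1},
\end{equation}
with finitely many nonzero polynomials $p_u$. It is equivalent to the
differential equation $\sum_up_u(\theta)x^{-u}G=0$, where
$\theta_i=x_i\,\partial/\partial x_i$. If $D$ is the largest degree of the $p_u$
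and $\bar p_u$ is the part of degree $D$, then $\sum_u\bar p_u(w)x^{-u}$ is the
{\sl symbol} of the relation.

\subsection{Contiguous Relations} \label{subsec:cr}

Let $h$ be one of the hyperplanes $A_j=0$. Let $B_h$ be the primitive integral
form that vanishes on $h$ and is positive inside $K$. The $A_j$ vanishing on $h$
are multiples $b_jB_h$ with $b_j\ge1$. Their contribution to $f$ is
$\tau_h(B_h(m))$, where $\tau_h(s):=\prod(b_js)!^{\ve_j}$. We have
\begin{equation} \label{eqn:tau}
\frac{\tau_h(s+1)}{\tau_h(s)}=\gamma_h\prod_{0<\alpha\le1}(s+\alpha)^{e_h(\alpha)},
\qquad \gamma_h:=\prod b_j^{\ve_jb_j},\quad
e_h(\alpha):=\sum_{j:\ b_j\alpha\in\Z}\ve_j .
\end{equation}
Write this ratio as $P_h(s)/Q_h(s)$ in lowest terms. If $h$ supports a facet of
$K$ and $e_h(1)\ge0$, multiply both $P_h$ and $Q_h$ by $s+1$. Then
\begin{equation} \label{eqn:facet}
Q_h(-1)=0\qquad\mbox{whenever $h$ supports a facet.}
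\end{equation}

If $P_h$ and $Q_h$ are both constant, the factorials in $\tau_h$ cancel in
pairs. Indeed, the largest uncancelled $b_j$ would give $e_h(1/b_j)\neq0$. They
can then be deleted without changing $f$, and we assume that this has been done.

For $u\in\Z^{r+1}$ put $s_h=B_h(m)$, $u_h=B_h(u)$ and
\[
p_u(m):=\prod_{u_h>0}\ \prod_{i=0}^{u_h-1}P_h(s_h+i)\cdot
\prod_{u_h<0}\ \prod_{i=u_h}^{-1}Q_h(s_h+i).
\]
Define $q_u(m)$ in the same way with $P_h$ and $Q_h$ interchanged.

\begin{lemma} \label{lem:contig}
For every $u\in\Z^{r+1}$ we have $\deg p_u=\deg q_u$ and the relation
\begin{equation} \label{eqn:contig}
q_u(m)\,f(m+u)=p_u(m)\,f(m)\qquad(m\in\Z^{r+1}).
\end{equation}
\end{lemma}

\begin{proof}
The difference of the degrees is $\sum_j\ve_jA_j(u)=0$. If $m$ and $m+u$ both
lie in $K$, the relation follows from \eqref{eqn:tau}. If neither does, it is
trivial. If only $m+u$ lies in $K$, some facet has $s_h<0\le s_h+u_h$, and
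$q_u(m)=0$ by \eqref{eqn:facet}. If only $m$ lies in $K$, some facet has
$s_h+u_h<0\le s_h$, and $p_u(m)=0$.
\end{proof}

\subsection{Resonance} \label{subsec:res}

A {\sl flat} is a nonzero intersection $F\subset\C^{r+1}$ of hyperplanes $h$,
the whole space included. Let $J_F$ be the set of $j$ such that $A_j$ vanishes
on $F$. Let $F^\circ$ consist of the $w\in F$ with $A_j(w)\ne0$ for all
$j\notin J_F$. The sets $F^\circ$ partition $\C^{r+1}\setminus\{0\}$, once the
origin is removed from them.

Put $L_F:=\Z^{r+1}/(F\cap\Z^{r+1})$ and
\[
\kappa_F:=\sum_{j\in J_F}\ve_jA_j,\qquad
\tau_F(m):=\prod_{j\in J_F}A_j(m)!^{\ve_j},\qquad
\varphi_F(m):=\prod_{j\notin J_F}A_j(m)!^{\ve_j}.
\]
Here $\tau_F(m):=0$ if some $A_j(m)$ with $j\in J_F$ is negative. Both
$\kappa_F$ and $\tau_F$ are functions on $L_F$. We have $f=\tau_F\varphi_F$
wherever $A_j(m)\ge0$ for all $j\notin J_F$.

The ratio $\rho_u(m):=\varphi_F(m+u)/\varphi_F(m)$ is a rational function. For
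$w\in F^\circ$ and fixed $m'$, as $N\to\infty$,
\begin{equation} \label{eqn:ratio}
\rho_u(Nw+m')=N^{-\kappa_F(u)}\,\psi_F(w)^u\,\{1+O(1/N)\},
\end{equation}
where $\psi_F(w)^u:=\prod_{j\notin J_F}A_j(w)^{\ve_jA_j(u)}$. The variational
equations on $F$ define the set
\begin{equation} \label{eqn:Lambda}
\Lambda_F:=\{(x,w)\in T\times F^\circ:\ x^u\psi_F(w)^u=1
\ \mbox{ for all } u\in F\cap\Z^{r+1}\}.
\end{equation}
For $(x,w)\in\Lambda_F$ the map $\eta(u):=x^u\psi_F(w)^u$ is a character of
$L_F$. For fixed $w$, each character arises from exactly one $x$. Thus
$\Lambda_F$ is irreducible of dimension $r+1$. By the balance condition it is
invariant under scaling of $w$, so its image $D_F\subset T$ has dimension at
most $r$.

\begin{definition} \label{def:res}
For each hyperplane $h\supset F$, take the form $B_h$ if $\deg P_h>0$, and the
form $-B_h$ if $\deg Q_h>0$. Let $\cB_F$ be the set of forms so obtained. The
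flat $F$ is {\sl resonant} if $\sum_{\beta\in\cB_F}t_\beta\,\beta=0$ for some
numbers $t_\beta>0$.
\end{definition}

The whole space is resonant. A hyperplane $h$ is resonant exactly when $e_h$
takes both signs, or $h$ supports a facet and $e_h(1)\ge0$.

\begin{lemma} \label{lem:symbol}
The common zeros $(x,w)$, $w\ne0$, of the symbols of all the relations
\eqref{eqn:contig} form the union of the $\Lambda_F$ with $F$ resonant.
\end{lemma}

\begin{proof}
Let $w\in F^\circ$. The symbol is $\bar q_u(w)x^{-u}-\bar p_u(w)$. By
construction, $\bar p_u(w)=0$ exactly when $\beta(u)>0$ for some
$\beta\in\cB_F$. Likewise $\bar q_u(w)=0$ exactly when $\beta(u)<0$ for some
$\beta\in\cB_F$.

If $F$ is not resonant, Stiemke's theorem of the alternative gives an integer
vector $u$ for which the numbers $\beta(u)$ are nonnegative and not all zero.
The symbol for this $u$ does not vanish.

If $F$ is resonant and $u\notin F$, the numbers $\beta(u)$ take both signs, so
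the symbol vanishes. For $u\in F$ we have
$\bar p_u(w)/\bar q_u(w)=\psi_F(w)^u$, and the vanishing of the symbol is the
equation in \eqref{eqn:Lambda}.
\end{proof}

\subsection{Removable Flats} \label{subsec:rem}

Some resonant flats are excluded by relations with more than two terms.

\begin{lemma} \label{lem:rem}
Suppose that $F$ is not spanned by a face of $K$ and that $\kappa_F=0$. Suppose
also that $\sum_v d_v\,\tau_F(s+v)$ has finite support in $s\in L_F$, where $v$
runs over a finite nonempty subset of $L_F$ and $d_v\neq0$. Then there is a
relation whose symbol does not vanish identically on $\Lambda_F$.
\end{lemma}

\begin{proof}
Lift each $v$ to $\Z^{r+1}$. Let $\Delta(m)$ be a common denominator of the
functions $1/\rho_v(m)$, taken to be a product of factors $A_j(m)+i$ with
$j\notin J_F$ and $i\in\Z$. For a large integer $\ell$ put
$Z(m):=\prod_{j\notin J_F}\prod_{|i|\le\ell}(A_j(m)+i)$. We claim that
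\[
Z(m)\sum_v d_v\,\frac{\Delta(m)}{\rho_v(m)}\,f(m+v)=0\qquad(m\in\Z^{r+1}).
\]
This is clear if $Z(m)=0$, or if $A_j(m)<-\ell$ for some $j\notin J_F$.

Otherwise $A_j(m)>\ell$ for all $j\notin J_F$, and the sum equals
$\Delta(m)\varphi_F(m)\sum_vd_v\tau_F(m+v)$. If this is nonzero, then $m$ differs
from a point $m'\in F$ by a vector from a fixed finite set. For large $\ell$ we
get $A_j(m')>0$ for all $j\notin J_F$. Then $K\cap F$ is a face spanning $F$,
contrary to assumption. The claim follows.

Since $\kappa_F=0$, formula \eqref{eqn:ratio} shows that the symbol on
$\Lambda_F$ is a nonvanishing function of $w$ times $\sum_vd_v\,\eta(v)^{-1}$.
This is not zero for every character $\eta$.
\end{proof}

\section{Critical Values} \label{sec:cv}

We first put the variational equations in a form that applies to all flats, and
then state the main results.

\subsection{Tame Constants} \label{subsec:tame}

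Let $\CV_F(c)$ be the set of $z$ such that $((z,c),w)\in\Lambda_F$ for some $w$
with $w_0=1$. For $F=\C^{r+1}$ this is \eqref{eqn:var}. The set $S(c)$ is the
union of the $\CV_F(c)$ over the flats spanned by faces of $K$. Its replacement
is
\[
R(c):=\bigcup_{F\ \mathrm{resonant}}\CV_F(c).
\]
We call $c$ {\sl tame} if no resonant $F$ has a point $((z,c),w)\in\Lambda_F$
with $w_0=0$. Let $\cD$ be the union of the $D_F$ over the resonant flats.

\begin{lemma} \label{lem:tame}
The sets $\CV_F(c)$ are finite. The constants that are not tame lie on an
algebraic hypersurface defined over $\Q$. The set $\cD$ is Zariski closed in
$T$, and for tame $c$ we have $(z,c)\in\cD$ if and only if $z\in R(c)$.
\end{lemma}

\begin{proof}
Take logarithmic differentials in \eqref{eqn:Lambda}. The result is linear in
$u$, so we may put $u=w$. This gives
\begin{equation} \label{eqn:gauss}
\sum_{i=0}^r w_i\,\frac{dx_i}{x_i}=-\sum_{j\notin J_F}\ve_j\,dA_j(w)=0
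\qquad\mbox{on }\Lambda_F.
\end{equation}
With $c$ fixed and $w_0=1$, it follows that $z$ is constant on each irreducible
component of the solution set. This proves finiteness, as in \cite{Ga1}.

If $F\not\subset\{n=0\}$, the part of $\Lambda_F$ with $w_0=0$ has dimension at
most $r$, so its image in $T$ has dimension at most $r-1$. If $F\subset\{n=0\}$,
then $D_F$ is invariant under scaling of $z$. In either case the constants $c$
that occur form a set of dimension at most $r-1$.

By Lemma \ref{lem:symbol}, $\cD$ is the projection of a closed subvariety of
$T\times\mathbb{P}^r$, so it is closed. The last assertion follows from the
definitions.
\end{proof}

Let $E\in\Q[z,c]$ be a squarefree polynomial, with no monomial factor, that
defines the union of the codimension one components of $\cD$. It is obtained
from \eqref{eqn:Lambda} by elimination.

\subsection{Main Results on Singularities} \label{subsec:main}

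The corrected conjecture requires no hypothesis on the summand or the constants.

\begin{theorem}[Arbitrary Constants] \label{thm:all}
Let $c\in(\C^\times)^r$ and $\lambda\in\Sigma(c)$.
\begin{enumerate}
\item[{\rm(1)}] Let $c(t)$ be a holomorphic arc with $c(0)=c$, and suppose that
\[
E(z,c(t))=t^\mu\,E_0(z)+O(t^{\mu+1})
\]
with a nonzero polynomial $E_0$. Then $E_0(\lambda)=0$. In particular
$|\Sigma(c)|\le\deg_zE$.
\item[{\rm(2)}] Every neighbourhood of $\lambda$ meets $R(c')$ for all tame $c'$
sufficiently close to $c$. In particular $\Sigma(c)\subset R(c)$ if $c$ is tame.
\end{enumerate}
\end{theorem}

A generic line through $c$ is an arc as in (1), and the constant arc will do
unless $E(z,c)$ vanishes identically in $z$. We call a number with property (2)
a {\sl stable critical value}. The theorem also shows that \eqref{eqn:conj} is
true for tame $c$ whenever every resonant flat not contained in $\{n=0\}$ is
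spanned by a face.

For the converse, we say that a property holds for {\sl generic} $c$ if it holds
on an open set containing every $c$ whose coordinates are algebraically
independent over $\Q$. Such a set is dense, so it contains a dense set of
algebraic points.

\begin{theorem}[Generic Constants] \label{thm:generic}
We have $\CV_F(c)\subset\Sigma(c)$ for generic $c$ in each of the following
cases:
\begin{enumerate}
\item[{\rm(a)}] $F$ is spanned by a face of $K$ and $\kappa_F\ge0$ on $K$, for
instance $F=\C^{r+1}$;
\item[{\rm(b)}] $F$ is a resonant hyperplane.
\end{enumerate}
\end{theorem}

\begin{theorem}[Single Sums] \label{thm:single}
Let $r=1$. For generic $c$ we have $\Sigma(c)=R(c)$. For generic $c$, moreover,
$\Sigma(c)\subset S(c)$ holds if and only if every resonant line other than
$n=0$ is spanned by an edge of $K$.
\end{theorem}

Next let $f=\prod_i\binom{U_i+V_i}{U_i}$ with linear forms $U_i,V_i$. At a point
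$w$ with $w_0\neq0$, consider those members of the list of all
$U_i$, $V_i$, $U_i+V_i$ that vanish at $w$. We say that $f$ is in {\sl general
position} if, at every such point, all linear relations among them are generated
by the evident ones within the triples. A flat is {\sl full} if, for each $i$,
either all or none of $U_i$, $V_i$, $U_i+V_i$ vanish on it.

\begin{theorem}[Binomial Sums] \label{thm:binomial}
Let $f$ be a product of binomial coefficients in general position, with $r$
arbitrary. For $c$ outside an algebraic hypersurface, $\Sigma(c)$ is contained
in the union of the $\CV_F(c)$ over the full flats spanned by faces of $K$. In
particular \eqref{eqn:conj} holds for these $c$. For generic $c$ the set
$\Sigma(c)$ equals this union.
\end{theorem}

The converse statements have two limits. For special $c$ a stable critical value
need not be a singularity (Example \ref{ex:3}). Also, apart from Theorem
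\ref{thm:generic}(a) and Lemma \ref{lem:rem}, we do not decide which resonant
flats of codimension at least two contribute.

Theorem \ref{thm:all} is proved in \S\ref{sec:cont}, Theorem \ref{thm:generic}
in \S\ref{sec:laplace}, and the other two in \S\ref{sec:back}.

\section{Analytic Continuation} \label{sec:cont}

All continuations start in the region of $T$ where $z$ is small and $G$ is given
by its series.

\subsection{Off the Discriminant} \label{subsec:off}

\begin{lemma} \label{lem:cont}
Take any family of relations. Let $Y\subset T$ be the set of $x$ at which their
symbols have a common zero $w\ne0$. Then $G$ continues analytically along every
path in $T\setminus Y$.
\end{lemma}

\begin{proof}
Let $x^0\notin Y$. By the Nullstellensatz there is an $N$ such that, at $x=x^0$,
the multiples of degree $N$ of finitely many symbols span all forms of degree
$N$ in $w$. By Cramer's rule this remains true for $x$ near $x^0$, with
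coefficients holomorphic in $x$.

Hence, on a ball about $x^0$, each $\theta^\nu G$ with $|\nu|=N$ is a
holomorphic linear combination of derivatives of lower order. The vector $y$ of
all $\theta^\nu G$ with $|\nu|<N$ therefore satisfies linear equations
$\theta_iy=M_i(x)y$ with $M_i$ holomorphic on the ball. The same is true of any
branch of $G$ at a point of the ball.

Solving these equations along the segments issuing from that point extends the
branch holomorphically to the whole ball. A path is covered by finitely many
such balls.
\end{proof}

\begin{proposition} \label{prop:cont}
The function $G$ continues analytically along every path in
$X:=\{x\in T:E(x)\ne0\}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:symbol} and \ref{lem:cont}, it continues along all paths
avoiding $\cD$. The preimage of $\cD\cap X$ in the universal cover of $X$ has
complex codimension at least two. Its complement is simply connected, so $G$ is
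single-valued there. Riemann's second extension theorem extends $G$ to the whole
cover.
\end{proof}

\subsection{Along a Line} \label{subsec:line}

The line $\C^\times\times\{c\}$ may lie inside the hypersurface $E=0$. We reach
it by averaging over neighbouring lines.

\begin{proof}[Proof of Theorem \ref{thm:all}]
(1) Let $\gamma$ be a path in $\C^\times$ that starts at a small point $z_0$ and
avoids the zeros of $E_0$. Choose $\delta>0$ so small that two conditions hold.
First, the series $G(z;c(t))$ converges for $z$ near $z_0$ and $|t|\le\delta$.
Second, $E(z,c(t))\ne0$ for $z$ in a neighbourhood of $\gamma$ and $|t|=\delta$.
Near $z_0$, Cauchy's formula gives
\begin{equation} \label{eqn:mean}
G(z;c)=\frac1{2\pi i}\int_{|t|=\delta}G(z;c(t))\,\frac{dt}t .
\end{equation}

By Proposition \ref{prop:cont} the integrand continues along $\gamma$,
holomorphically in $z$ and in $t$ near the circle. It remains single-valued in
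$t$, because it is so at $z_0$. Thus \eqref{eqn:mean} continues $G(z;c)$ along
$\gamma$.

Every branch of $G(z;c)$ is reached by a path avoiding the finitely many zeros
of $E_0$. Hence every branch extends to each point of $\C^\times$ at which
$E_0\ne0$.

(2) Suppose that the assertion fails for an open disc $U\subset\C^\times$ about
$\lambda$. By Lemma \ref{lem:tame}, $c$ lies in the closure of the semialgebraic
set
\[
W:=\{c'\in(\C^\times)^r:\ E(z,c')\ne0\ \mbox{ for all } z\in U\}.
\]
The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives a real-analytic
arc with $c(0)=c$ and $c(t)\in W$ for small $t>0$. It extends to a holomorphic
arc, on which $E$ does not vanish identically.

As $t\to+0$, the polynomials $t^{-\mu}E(z,c(t))$ have no zeros in $U$ and
converge to the nonzero polynomial $E_0$. By Hurwitz's theorem $E_0$ has no zero
in $U$, which contradicts (1). For tame $c$, take $c'=c$ and use the finiteness
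of $R(c)$.
\end{proof}

\section{Discrete Laplace Method along a Flat} \label{sec:laplace}

If $\lambda$ is not a singularity, we construct a recurrence whose
characteristic polynomial does not vanish at $\lambda$. We then show, by an
expansion along $F$, that the characteristic polynomial vanishes on $\CV_F(c)$.

\subsection{Euler Integrals and Recurrences} \label{subsec:euler}

We use the regularity theorem for periods \cite{Nilsson,Deligne} in the
following form. Let a rational differential form of top degree depend rationally
on $z$. Suppose that for small $z$ it has no pole on a fixed compact chain whose
boundary lies on a fixed algebraic hypersurface. Then its integral over that
chain satisfies a Fuchsian differential equation over $\C(z)$.

\begin{lemma} \label{lem:fuchs}
For every $c$, the function $G(z;c)$ satisfies a Fuchsian equation.
\end{lemma}

\begin{proof}
Let $J_\pm:=\{j:\ve_j=\pm1\}$ and $\nu:=|J_+|$. For $m\in K$, the multinomial
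theorem and Dirichlet's integral give
\[
f(m)=(M+1)\cdots(M+\nu-1)\int\!\!\oint\ \prod_{j\in J_+}s_j^{A_j}\cdot
\Big(\sum_{j\in J_-}y_j\Big)^{M}\prod_{j\in J_-}y_j^{-A_j}\,
\frac{dy_j}{2\pi i\,y_j}\ ds .
\]
Here $s$ runs over the standard simplex and $y$ over the unit torus. Apart from
the polynomial in front, the integrand depends multiplicatively on $m$.

A polynomial in $m$ times a monomial $\xi^m$, summed over $K\cap\Z^{r+1}$, is a
rational function of $\xi$. Its numerator involves only exponents in $K$, and
its denominator is a product of factors $1-\xi^u$ with $u\in K\setminus\{0\}$.
Such $u$ have $u_0>0$ and $A_j(u)\ge0$. So $G(z;c)$ is the integral of a
rational form that has no pole on the chain for small $z$. For algebraic $c$,
compare \cite{Ga2}.
\end{proof}

Consider a relation whose coefficients depend on $n$ alone:
\begin{equation} \label{eqn:free}
\sum_up_u(n)\,f(m+u)=0 .
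\end{equation}
Let $D$ be the largest degree of the $p_u$, and $\pi_u$ the coefficient of $n^D$
in $p_u$. We call $\chi(x):=\sum_u\pi_ux^{-u}$ the {\sl characteristic
polynomial} of \eqref{eqn:free}.

\begin{lemma} \label{lem:desing}
Let $c$ have algebraically independent coordinates, and let
$\lambda\in\C^\times\setminus\Sigma(c)$. Then some relation \eqref{eqn:free} has
$\chi(\lambda,c)\ne0$.
\end{lemma}

\begin{proof}
We remove an apparent singularity in the classical way. By Lemma
\ref{lem:fuchs}, the branches of $G(z;c)$ span a finite-dimensional space of
functions of moderate growth. All of them are holomorphic at $\lambda$. Adjoin
powers of $z-\lambda$ to fill the gaps among the orders of vanishing at
$\lambda$ that occur in this space.

The enlarged space is stable under monodromy, and its Wronskian is nonzero at
$\lambda$. The monic operator annihilating it therefore has rational
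coefficients that are regular at $\lambda$. Clearing denominators, we get an
operator $\sum_ip_i(\theta_0)z^{-i}$ of some order $D$ that annihilates
$G(z;c)$, and whose coefficient of $\theta_0^D$ is nonzero at $\lambda$.

The annihilating operators of bounded size form a vector space defined over
$\Q(c)$. So we may choose the operator with coefficients in $\Q[c]$. By
algebraic independence it annihilates $G$ identically in $c$. Expanding it in
monomials of $c$ gives \eqref{eqn:free}.
\end{proof}

\subsection{Transversal Solutions} \label{subsec:trans}

Fix a relation \eqref{eqn:free} and a flat $F$. A {\sl transversal solution} is
a function $g$ on a coset $s_0+L_F\subset\C^{r+1}/F$ such that, for each $s$ in
this coset,
\begin{equation} \label{eqn:trans}
\sum_up_u(n)\,g(s+u)\,\rho_u(m)=0
\end{equation}
as a rational function of $m$ on the affine space $s+F$. We say that $g$ has a
{\sl vertex} at $s_0$ if $g(s_0)\ne0$ and $g$ is supported in $s_0+\cC$, where
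$\cC\subset L_F\otimes\R$ is a pointed polyhedral cone on which $\kappa_F\ge0$.

\begin{proposition} \label{prop:vertex}
If there is a transversal solution with a vertex, then $\chi(z,c)=0$ for all $c$
and all $z\in\CV_F(c)$.
\end{proposition}

\begin{proof}
Let $(x,w)\in\Lambda_F$ with $w_0=1$. For $b\in L_F$ put
\[
\sigma_b:=\sum_{u\equiv b}\pi_u\,\psi_F(w)^u .
\]
Then $\chi(x)=\sum_b\sigma_b\,\eta(b)^{-1}$, so it is enough to show that every
$\sigma_b$ vanishes.

Suppose not. Order $L_F$ by a real linear form that is injective on $L_F$ and
positive on $\cC\setminus\{0\}$. Let $b$ be the largest element with
$\sigma_b\ne0$. In \eqref{eqn:trans} take $s=s_0-b$ and $m=Nw+m'$, where $m'$ is
a fixed lift of $s$. By \eqref{eqn:ratio}, the terms with $u\equiv b'$
contribute
\[
g(s_0+b'-b)\,N^{D-\kappa_F(b')}\,\{\sigma_{b'}+O(1/N)\}.
\]

If $b'\ne b$ and the first factor is nonzero, then $b'-b\in\cC\setminus\{0\}$.
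Hence $\sigma_{b'}=0$ and $\kappa_F(b')\ge\kappa_F(b)$. So the left side of
\eqref{eqn:trans} is asymptotic to $g(s_0)\sigma_bN^{D-\kappa_F(b)}$, which is
not zero. This is a contradiction.
\end{proof}

\subsection{Faces and Hyperplanes} \label{subsec:faces}

\begin{lemma} \label{lem:exist}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm:generic}, every relation
\eqref{eqn:free} has a transversal solution with a vertex.
\end{lemma}

\begin{proof}
Suppose first that $F$ is spanned by a face. For $s\in L_F$, the lattice points
of $s+F$ at which all $A_j$ with $j\notin J_F$ are large form a Zariski dense
subset of $s+F$. Dividing \eqref{eqn:free} by $\varphi_F(m)$ at these points
shows that $\tau_F$ is a transversal solution. It is supported in the image of
$K$, which is a pointed cone, and $\tau_F(0)=1$. This settles case (a).

Now let $F=h$ be a resonant hyperplane. Identify $L_F$ with $\Z$ by $B_h$, and
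write $e=e_h$. Then $\kappa_F(s)=\kappa s$, where $\kappa=\sum_\alpha e(\alpha)$.
By \eqref{eqn:tau}, the meromorphic function
\[
\tilde\tau(s):=\gamma_h^{\,s}\prod_{0<\alpha\le1}
\big(\Gamma(s+\alpha)/\Gamma(\alpha)\big)^{e(\alpha)}
\]
agrees with $\tau_h$ on $\Z_{\ge0}$.

Dividing \eqref{eqn:free} by $f(m)$ far inside $K$ gives an identity of rational
functions on $\C^{r+1}$. Hence \eqref{eqn:trans} holds for $g=\tilde\tau$
identically in $m$, with $s=B_h(m)$. It also holds for $\tilde\tau$ times any
meromorphic function of period one. Such a product is therefore a transversal
solution on every coset of $\Z$ where it has no pole. There are four cases.

(i) Let $\kappa\ge0$ and $e(\alpha)<0$ for some $\alpha$. On $-\alpha+\Z$ the
function $\tilde\tau$ is finite, and it is nonzero exactly for $s\ge1-\alpha$.
So it has a vertex at $1-\alpha$.

(ii) Let $\kappa\ge0$ and $e\ge0$. By resonance $h$ supports a facet, and case
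(a) applies.

(iii) Let $\kappa<0$ and $e(\alpha)>0$ for some $\alpha$. Multiply $\tilde\tau$
by the periodic function $\{\exp(\pi is)\sin\pi(s+\alpha)\}^{e(\alpha)}$. By the
reflection formula the product is finite on $-\alpha+\Z$, and it is nonzero
exactly for $s\le-\alpha$. So it has a vertex at $-\alpha$.

(iv) Let $\kappa<0$ and $e\le0$. By resonance $h$ supports a facet and $e(1)=0$.
Then $\tilde\tau$ is finite and nonzero on $\Z$. Both $\tilde\tau$ and $\tau_F$
are transversal solutions. Their difference is nonzero exactly for $s\le-1$, so
it has a vertex at $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $c^0$ have algebraically independent coordinates. Lemmas \ref{lem:desing}
and \ref{lem:exist} and Proposition \ref{prop:vertex} give
$\CV_F(c^0)\subset\Sigma(c^0)$.

Near $c^0$, the roots of $E(z,c)$ and the elements of $\CV_F(c)$ are holomorphic
functions of $c$. Any two of them either coincide identically or stay apart,
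since they are algebraic functions over $\Q(c)$. Let $\lambda(c)\in\CV_F(c)$ be
one of them, and take a small circle about $\lambda(c^0)$.

Some branch of $G(z;c^0)$ either changes on going around this circle, or has a
nonzero Laurent coefficient of negative index on it. By Proposition
\ref{prop:cont} this branch is holomorphic in $(z,c)$ near the circle. So for
$c$ near $c^0$ it still fails to extend to the disc. The only possible
singularity in the disc is $\lambda(c)$.
\end{proof}

\section{Back to Single Sums and Binomial Sums} \label{sec:back}

\begin{proof}[Proof of Theorem \ref{thm:single}]
For $r=1$ every flat is the whole plane or a hyperplane, and generic constants
are tame. Theorems \ref{thm:all} and \ref{thm:generic} give $\Sigma(c)=R(c)$. If
all resonant lines other than $n=0$ are spanned by edges, then
$R(c)\subset S(c)$.

Conversely, let $F$ be a resonant line, other than $n=0$, that is not spanned by
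an edge. Let $u$ be a primitive vector on it. Then $D_F$ is an irreducible curve
$x^u=\mathrm{const}$ with $u_0\ne0$, so $\CV_F(c)$ is nonempty.

Different lines give different curves. The closure of $D_{\C^2}$ is not $D_F$
either, since \eqref{eqn:gauss} would then force a general $w\in\C^2$ to be
proportional to $u$. All these varieties are defined over $\Q$. Hence $\CV_F(c)$
is disjoint from $S(c)$, except for finitely many algebraic $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
By general position each hyperplane other than $n=0$ carries a single factorial.
Each facet lies on a hyperplane $U_i=0$ or $V_i=0$, where $e_h(1)=-1$.

Let $F\not\subset\{n=0\}$. Up to positive multiples, $\cB_F$ consists of those
forms $U_i+V_i$, $-U_i$, $-V_i$ that vanish on $F$. By general position, $F$ is
resonant if and only if it is full.

For a full flat we have $\kappa_F=0$. The forms $U_i,V_i$ vanishing on $F$ embed
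$L_F$ as a sublattice of finite index in some $\Z^{2d}$. The generating series
of $\tau_F$ is the part of $\prod_{i=1}^d(1-y_i-y_i')^{-1}$ supported on this
sublattice. That part is an average over a finite group of characters, so it is
a rational function of the monomials of $L_F$. Its denominator gives numbers
$d_v$ as in Lemma \ref{lem:rem}.

Add to \eqref{eqn:contig} one relation from Lemma \ref{lem:rem} for each full
flat $F\not\subset\{n=0\}$ not spanned by a face. The new symbol cuts the
irreducible variety $\Lambda_F$ in dimension at most $r$. This intersection is
invariant under scaling of $w$, so its image in $T$ has dimension at most $r-1$.

For tame $c$ outside the projections of these images, the set $Y$ of Lemma
\ref{lem:cont} meets $\C^\times\times\{c\}$ only at critical values of full
flats spanned by faces. This proves the inclusion. Equality for generic $c$
follows from Theorem \ref{thm:generic}(a), since $\kappa_F=0$.
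\end{proof}

\section{Some Examples} \label{sec:example}

The first two examples show that both changes to the conjecture are needed.

\begin{example} \label{ex:1}
In Theorem \ref{thm:intro} the summand is
\[
f(n,k)=\frac{n!\,(2n+4k)!}{k!\,(n-k)!\,(n+2k)!^2},\qquad K=\{0\le k\le n\}.
\]
Equations \eqref{eqn:var} read $16c(1-w_1)/w_1=1$ and $z=(1-w_1)/4$. They give
$z=1/(4+64c)$, and have no solution for $c=-1/16$. The two edges give $1/4$ and
$1/(64c)$.

The only resonant line is $h=\{n+2k=0\}$, where $e_h(1/2)=1$ and $e_h(1)=-1$.
Taking $u=w=(2,-1)$ in \eqref{eqn:Lambda} gives $z^2=-27c/4$. Therefore
\[
E=\{1-(4+64c)z\}\,(4z^2+27c),
\]
and Theorems \ref{thm:all} and \ref{thm:single} give the assertions on
$\Sigma(c)$.

The failure at $c=-1/16$ can be checked without these theorems. The moments of
the arcsine law on $[0,4]$ are the central binomial coefficients, so
\[
a_n(-1/16)=\frac1\pi\int_0^4\Big(y-\frac{y^3}{16}\Big)^n\frac{dy}{\sqrt{y(4-y)}} .
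\]
On $[0,4]$ the cubic is nonnegative, with maximum $8/(3\sqrt3)$. By Pringsheim's
theorem $3\sqrt3/8$ is a singularity, whereas $S(-1/16)=\{\pm1/4\}$. This
completes the proof of Theorem \ref{thm:intro}.

One might clear denominators in \eqref{eqn:var} and omit the vanishing factors
from $z$. This only adds the solution $w_1=-1/2$ and the rational value $3/2$,
so it does not rescue the conjecture. Multiplying the summand by
$\binom n{k_2}\cdots\binom n{k_r}$ gives a counterexample for every $r$. The
conjecture also fails for some positive rational $c$, because the open set of
generic constants meets the positive real axis.
\end{example}

\begin{example} \label{ex:2}
For $f=\binom{n+k}{2k}$ no line is resonant, and
\[
G(z;c)=\frac{1-z}{(1-z)^2-cz}.
\]
Equations \eqref{eqn:var} give $w_1^2=c/(c+4)$ and $z=(1-w_1)/(1+w_1)$. At
$c=-4$ both critical points go to infinity, so $R(-4)$ is empty. Yet
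$a_n(-4)=(-1)^n(2n+1)$, and $z=-1$ is a pole. It is a stable critical value, but
not a critical value of any flat.
\end{example}

\begin{example} \label{ex:3}
For Ap\'ery's summand $f=\binom nk^2\binom{n+k}k^2$ no line is resonant. The
variational equations are
\[
c\,(1-w_1^2)^2=w_1^4,\qquad z=\frac{(1-w_1)^2}{(1+w_1)^2}.
\]
By Theorem \ref{thm:single}, all four solutions give singularities for generic
$c$. As $c\to1$ two of them go to infinity, and the stable critical values are
$17\pm12\sqrt2$ and $1$. Ap\'ery's differential equation is regular at $z=1$, so
here the bound is strict.
\end{example}

\begin{example} \label{ex:4}
The double sum with $f=\binom{k_1+k_2}{k_1}\binom{2n-k_1-k_2}{n-k_1}$ is in
general position. Its resonant flats are the whole space and the lines through
$(1,0,0)$ and $(1,1,1)$, which are spanned by edges of $K$. Solving
\eqref{eqn:Lambda} gives
\[
E=(1-4z)\,(1-4c_1c_2z)\,\{(c_1-c_2)^2z+(c_1-1)(c_2-1)\}.
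\]
By Theorem \ref{thm:binomial}, all three roots are singularities for generic
$c$. At $c=(1,1)$ the polynomial $E$ vanishes identically in $z$. The arc
$c(t)=(1+t,1)$ gives $E_0=z(1-4z)^2$, so Theorem \ref{thm:all}(1) leaves only
$z=1/4$. Indeed $a_n(1,1)=(2n+1)\binom{2n}n$.
\end{example}

\end{document}
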